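\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Recognizing the Exceptional Sets of Quadratic Forms Is $\Sigma_2^p$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which finite sets $S$ of positive integers are the exact set of exceptions of a positive definite quadratic form? For classically integral forms the answer has been tabulated when $|S|\le 2$: there are $9$ singletons and $73$ pairs. We treat arbitrary $S$ and determine the complexity of the question. It is complete for $\Sigma_2^p$, the second level of the polynomial hierarchy, both for classically integral and for integer-valued forms. The upper bound comes from an analogue of the $290$-Theorem that is uniform in $S$ and has polynomially many test integers. For the lower bound we show that the set of values of a form can force an edge coloring of a graph. In particular, every inequality $R(s,t)>n$ for Ramsey numbers is equivalent to the existence of a form with an explicitly given set of exceptions. The problem stays $\Sigma_2^p$-hard when $(\max S)^{1/2-\theta}$ errors are allowed, for any fixed $\theta>0$.
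\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

For a positive definite integral quadratic form $Q$, let $E(Q)$ be the set of positive integers that $Q$ does not represent. Call a finite set $S\subseteq\N=\{1,2,\dots\}$ \textbf{exceptional} if $S=E(Q)$ for some $Q$, in any number of variables. One may require $Q$ to be classically integral, or allow every form with integer coefficients. All of our results hold under either convention. The problem of deciding which finite sets are exceptional was posed by Barowsky, Damron, Mejia, Saia, Schock and Thompson \cite{BDMSST}.

So far it has been attacked one cardinality at a time. Forms with $E(Q)=\emptyset$ are characterized by the $15$-Theorem of Conway and Schneeberger \cite{Bhargava} and the $290$-Theorem of Bhargava and Hanke \cite{BH}. Halmos \cite{Halmos} studied diagonal quaternary forms with one exception. For classically integral forms, the exceptional singletons are given by the nine critical integers $1,2,3,5,6,7,10,14,15$ of the $15$-Theorem, and the main result of \cite{BDMSST}, obtained by escalation and modular forms, is that there are $73$ exceptional pairs. Chan and Oh \cite{CO} then proved that there are finitely many exceptional sets of each cardinality, also for representations of forms of higher rank. Their argument uses the finiteness theorem of Bhargava and of Kim, Kim and Oh \cite{KKO}, and gives no bound. Kim and Oh \cite{KO} studied the sets $\{1,\dots,n\}$. For recent work on escalation and on explicit criteria over number fields, see \cite{KR,KMVY}.

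These results leave open whether the tables are instances of a general description of exceptional sets. We give a criterion valid for every $S$, and we show that its logical form (``there is a matrix such that, for all vectors, \dots'') is optimal in the sense of complexity theory. The terms from that theory are recalled in Section \ref{sec:complexity}.

\begin{theorem}\label{thm:main}
Deciding whether a finite set $S\subseteq\N$ is exceptional is $\Sigma_2^p$-complete. This holds whether the elements of $S$ are written in binary or in unary.
\end{theorem}

\begin{remark}
It follows that exceptional sets can be recognized in polynomial time if and only if $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, neither the exceptional nor the non-exceptional sets admit certificates that can be checked in polynomial time. Unless the polynomial hierarchy collapses, the problem cannot be solved in polynomial time even with an oracle that tells whether a given form represents a given integer.
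\end{remark}

One half of Theorem \ref{thm:main} rests on a $290$-type theorem for the complement of an arbitrary finite set. The number of test integers is polynomial in $|S|$, however large the elements of $S$ are.

\begin{theorem}\label{thm:criterion}
There is an effectively computable integer $c$ with the following property. Let $S\subseteq\N$ have $k$ elements, let $H=(k+2)^c$, and put
\[
\cC(S)=\Big(\{1,\dots,H\}\cup\{p^2s : s\in S,\ p\le H \text{ prime}\}\Big)- S .
\]
Every positive definite integral form that represents all of $\cC(S)$ represents all of $\N-S$.
\end{theorem}

\begin{corollary}\label{cor:criterion}\leavevmode
\begin{enumerate}
\item[(a)] A finite set $S$ is exceptional if and only if some positive semidefinite form, whose diagonal coefficients are the elements of $\cC(S)$, takes no value in $S$. Here the form is classically integral or integral, according to the convention chosen.
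\item[(b)] There are at most $(k+2)^{(c+1)k}$ exceptional sets with $k$ elements.
\item[(c)] For fixed $d$, one can decide in time polynomial in $\max S$ whether $S=E(Q)$ for a form $Q$ in at most $d$ variables.
\end{enumerate}
\end{corollary}

The other half is a construction that translates edge coloring problems into sets of integers. It has the following special case. As usual, $R(s,t)$ is the least $n$ such that every red--blue coloring of the edges of $K_n$ contains a red $K_s$ or a blue $K_t$.

\begin{theorem}\label{thm:ramsey}
Given $n\ge2$ and $s,t\ge3$, one can construct, in time polynomial in $n+s+t$, a set $S$ with $\max S=O\big((s+t)^5n^{23}\big)$ that is exceptional if and only if $R(s,t)>n$.
\end{theorem}

The problem does not become easier if an approximate answer is accepted.

\begin{theorem}\label{thm:gap}
Fix $0<\theta<1/2$. It is $\Sigma_2^p$-hard, even with unary input, to distinguish exceptional sets from sets $S$ that differ from $E(Q)$ in more than $(\max S)^{1/2-\theta}$ elements for every positive definite integral form $Q$.
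\end{theorem}

The closest earlier result that we know is the theorem of Abboud, Fischer, Safier and Wallheimer \cite{AFSW} that recognizing sumsets $A+A$ is NP-complete. A direct problem of a similar flavor, computing the Frobenius number of given integers, is $\Sigma_2^p$-complete; see \cite{Rothvoss}. In our problem there are two obstacles. The input mentions no form, so the values alone must determine the cross terms of an unknown form, up to the freedom that we wish to leave. Also, $S$ must be the \emph{exact} set of exceptions, although we cannot know which small integers our intended form represents. We overcome the first with the parallelogram law, and the second by placing the values in intervals whose lengths grow superadditively.

\section{Background}

An \textbf{integral form} is a polynomial $Q(\vec x)=\sum_{i\le j}a_{ij}x_ix_j=\vec x^{\,t}A_Q\vec x$ with all $a_{ij}\in\Z$ and $A_Q$ symmetric. It is \textbf{classically integral} if $A_Q$ has integer entries. Forms are integral and positive definite unless we say otherwise. We write $Q\oplus Q'$ for the sum of two forms in disjoint sets of variables.

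\subsection{Lattices}
We regard a form as a function $Q$ on a lattice $L$, and set $b(v,w)=Q(v+w)-Q(v)-Q(w)\in\Z$. The parallelogram law reads
\begin{equation}\label{eq:par}
Q(v+w)+Q(v-w)=2Q(v)+2Q(w).
\end{equation}
For linearly independent $v_1,\dots,v_r\in L$, the number $\Delta(v_1,\dots,v_r)=\det\big(b(v_i,v_j)\big)$ is a positive integer, equal to $1$ when $r=0$. It depends only on the lattice $L'$ spanned by these vectors, and we also denote it by $\Delta(L')$. By orthogonal projection,
\begin{equation}\label{eq:had}
\Delta(v_1,\dots,v_{r+1})\le 2Q(v_{r+1})\,\Delta(v_1,\dots,v_r).
\end{equation}
We need a quantitative form of the classical fact that three variables never suffice.

\begin{lemma}\label{lem:ternary}
Let $v_1,\dots,v_r\in L$ be linearly independent, with $0\le r\le3$, and let $\Delta=\Delta(v_1,\dots,v_r)$. Some residue class, to a modulus at most $16\Delta^2$, contains no value taken by $Q$ on the rational span of $v_1,\dots,v_r$.
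\end{lemma}

\begin{proof}
Add $3-r$ squares to the span to obtain a positive definite ternary space $W$ over $\Q$. By Hilbert reciprocity, $W$ is anisotropic over $\Q_p$ for some prime $p$. Unimodular ternary forms are isotropic at odd primes, so $p\mid2\Delta$. Over $\Q_p$ the space $W$ represents no element of the square class of $-\det W$, since the orthogonal complement of such a vector would be a hyperbolic plane. This square class contains an integer $a$ with $\operatorname{ord}_p(a)\le1$. It then contains every integer congruent to $a$ modulo $p^2$ if $p$ is odd, and modulo $16$ if $p=2$.
\end{proof}

Our only analytic input is the following result.

\begin{theorem}[Browning--Dietmann]\label{thm:BD}
There is an effectively computable $C_0\ge1$ with the following property. Let $Q$ be a classically integral positive definite quaternary form, and let $m>C_0(\det A_Q)^{11}$ be an integer. Suppose that for each prime $p$ there is $\vec x\in\Z^4$ with $A_Q\vec x\not\equiv\vec0\pmod p$ and with $Q(\vec x)\equiv m$ modulo $p$, or modulo $8$ if $p=2$. Then $Q$ represents $m$.
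\end{theorem}

\begin{proof}
This is \cite[Corollary 3]{BD}, where the exponent is $10+\eps$.
\end{proof}

\subsection{Complexity}\label{sec:complexity}
A decision problem lies in $\Sigma_2^p$ if its positive instances $I$ are those satisfying a condition $\exists y\,\forall z\;\Phi(I,y,z)$, where $y$ and $z$ are strings of length polynomial in that of $I$ and $\Phi$ is decidable in polynomial time. The class contains both NP and coNP. A problem is \textbf{$\boldsymbol{\Sigma_2^p}$-hard} if every problem in $\Sigma_2^p$ has a polynomial-time many-one reduction to it, and \textbf{$\boldsymbol{\Sigma_2^p}$-complete} if it also lies in $\Sigma_2^p$. By Stockmeyer and Wrathall \cite{Stockmeyer,Wrathall}, the following problem is $\Sigma_2^p$-complete: given a Boolean formula $\psi(y,z)$ in conjunctive normal form, is there a truth assignment $y$ such that no assignment $z$ satisfies $\psi(y,z)$?

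A \textbf{coloring problem} consists of a graph $G$ on $\{1,\dots,n\}$ with $n\ge2$, a coloring of some of its edges in red and blue, and integers $s,t\ge3$ written in unary. A \textbf{solution} is an extension of the coloring to all edges of $G$ with no red $K_s$ and no blue $K_t$. The next lemma is a variant of a theorem of Ko and Lin \cite{KL}. We include a proof, built on Karp's reduction to the clique problem \cite{Karp}.

\begin{lemma}\label{lem:coloring}
Deciding whether a coloring problem has a solution is $\Sigma_2^p$-hard.
\end{lemma}

\begin{proof}
Let $\psi(y,z)$ have $m\ge2$ clauses, and put $s=3$ and $t=m+1$. Take one vertex for each occurrence of a literal in $\psi$, and one further vertex $*$. Join two occurrences by a blue edge if they lie in different clauses and are not complementary. Join them by a red edge if they are complementary occurrences of a $y$-variable. Join $*$ to each occurrence of a $z$-literal by a blue edge, and to each occurrence of a $y$-literal by an uncolored edge.

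Suppose that for some $y$ no $z$ satisfies $\psi$. Color each uncolored edge blue if its literal is true, and red otherwise. The red edges between occurrences form a bipartite graph. Hence a red triangle would consist of $*$ and two complementary literals that are both false, which is impossible. A blue $K_{m+1}$ would consist of $*$ and one literal from each clause, with no two complementary and with all the $y$-literals true. It would therefore give a satisfying $z$. So the coloring is a solution.

Conversely, take a solution. There is no red triangle, so for each $y$-variable either all its positive occurrences or all its negative occurrences are joined to $*$ in blue. We can thus choose $y$ so that every occurrence of a true $y$-literal is joined to $*$ in blue. If some $z$ satisfied $\psi(y,z)$, then $*$ and one true literal from each clause would form a blue $K_{m+1}$.
\end{proof}

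\section{Large Exceptions}

We show that a form with few small exceptions can have large exceptions of only one kind. As in the proof of the finiteness theorem \cite{KKO}, we escalate and then adjoin a vector that removes the local obstructions. The point is to keep every bound polynomial.

\begin{proposition}\label{prop:large}
There is an effectively computable integer $c$ with the following property. Let $k\ge0$ and $H=(k+2)^c$. If $Q$ has at most $k$ exceptions in $[1,H]$, then every exception $m>H$ of $Q$ is divisible by $p^2$ for some prime $p\le H$.
\end{proposition}

\begin{proof}
Put $X=32(k+2)$, and choose $c$ so that $H\ge C_0X^{1048}$ for all $k\ge0$. Let $L$ be the lattice of $Q$. By hypothesis, if $(k+1)\ell\le H$, then every residue class modulo $\ell$ contains a represented positive integer that is at most $(k+1)\ell$.

Combining this with Lemma \ref{lem:ternary}, we successively find linearly independent $v_1,\dots,v_4\in L$ with $Q(v_{r+1})\le X\Delta_r^2/2$, where $\Delta_r=\Delta(v_1,\dots,v_r)$. Indeed, \eqref{eq:had} gives $\Delta_{r+1}\le X\Delta_r^3$ at each step, so that
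\[
\Delta_1\le X,\qquad\Delta_2\le X^4,\qquad\Delta_3\le X^{13},\qquad Q(v_4)\le X^{27}/2,
\]
and all the integers used lie below $H$.

Let $P$ be the product of the primes dividing $2\Delta_3$, so that $P\le2X^{13}\le H$. Let $m$ be an exception such that $p^2\nmid m$ for all $p\mid P$. It suffices to show that $m\le H$. Put $g=\gcd(m,P)$; then $m/g$ is coprime to $P$. Choose $v\in L$ with
\[
Q(v)\equiv m\pmod{4gP},\qquad 0<Q(v)\le4gP(k+1)\le X^{27}/2 .
\]
Let $L_1$ be the lattice generated by $v_1,v_2,v_3,v$, with $v_4$ adjoined if these four vectors are dependent. Then $L_1$ has rank $4$, and $\Delta(L_1)\le X^{40}$ by \eqref{eq:had}. Let $Q'$ be the form $Q/g$ on the lattice
\[
L_2=\Z v+2gL_1 .
\]
Since $g\mid Q(v)$, all values of $b$ on $L_2$ are divisible by $2g$. So $Q'$ is classically integral, and
\[
\det A_{Q'}=\frac{\Delta(L_2)}{(2g)^4}\le(2g)^4\Delta(L_1)\le256X^{92}\le X^{94}.
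\]

We check the local conditions of Theorem \ref{thm:BD} for $Q'$ and $m/g$. If $p\mid P$, use the vector $v$. We have $Q'(v)\equiv m/g\pmod{4P}$ and $8\mid4P$, and $A_{Q'}v\not\equiv\vec0\pmod p$ because $p\nmid Q'(v)$. If $p\nmid P$, then $p$ is odd and $Q'$ is nondegenerate modulo $p$ on the span of $2gv_1,2gv_2,2gv_3$. A nondegenerate ternary form over $\mathbb F_p$ takes every value, including $0$, at some nonzero vector $\vec x$, and nondegeneracy gives $A_{Q'}\vec x\not\equiv\vec0\pmod p$.

Since $Q$ does not represent $m$, the form $Q'$ does not represent $m/g$. Therefore $m\le gC_0X^{1034}\le C_0X^{1048}\le H$.
\end{proof}

\section{From Colorings to Exceptional Sets}\label{sec:encoding}

Throughout this section we fix a coloring problem, and we put $\tau=\max(s,t)+1\ge4$. We construct a finite set $S$ that is exceptional precisely when the problem has a solution.

\subsection{A Family of Forms}
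We use variables $x_0,\dots,x_n$, one more than $G$ has vertices, with standard basis vectors $e_0,\dots,e_n$. A double subscript $ij$ denotes an unordered pair of distinct indices. Put $w_{0i}=2$ for $i\ge1$. For $i,j\ge1$, put $w_{ij}=1$ if $ij$ is an edge of $G$, and $w_{ij}=0$ otherwise. A \textbf{signing} $\eps$ is a choice of $\eps_{ij}\in\{\pm1\}$ for every pair, and it is \textbf{normalized} if $\eps_{0i}=1$ for all $i\ge1$. A signing colors the edges of $G$, with $+1$ for blue and $-1$ for red. Set
\[
P_\eps(\vec x)=\sum_{i<j}\eps_{ij}w_{ij}x_ix_j,\qquad\gamma(\nu)=\frac{(\nu-1)(\nu+2)}2 .
\]
The \textbf{depth} of $\vec x\in\Z^{n+1}$ is $\sum x_i^2$. It is at least $|\vec x|_1=\sum|x_i|$.

\begin{lemma}\label{lem:clique}
If $\vec x$ has depth $\nu\ge1$, then $|P_\eps(\vec x)|\le\gamma(\nu)$. Suppose that $\eps$ is normalized, $\nu\ge4$ and $\delta=\pm1$. Then $P_\eps$ takes the value $\delta\gamma(\nu)$ at some vector of depth $\nu$ if and only if $G$ contains a $K_{\nu-1}$ all of whose edges have sign $\delta$.
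\end{lemma}

\begin{proof}
Let $u=|x_0|$, $\rho=\nu-u^2$ and $\sigma=\sum_{i\ge1}|x_i|\le\rho$. Then
\[
|P_\eps(\vec x)|\le2u\sigma+\frac{\sigma^2-\rho}2\le2u\rho+\binom\rho2 .
\]
If $u=1$, the right side equals $\gamma(\nu)$. If $u\ne1$, then $2u\le u^2$, and the right side is at most $u^2\rho+\binom\rho2\le\binom\nu2=\gamma(\nu)-(\nu-1)$. This proves the bound.

Suppose now that $P_\eps(\vec x)=\delta\gamma(\nu)$ with $\nu\ge4$. Then $u=1$ and $\sigma=\rho$, so exactly $\nu-1$ of $x_1,\dots,x_n$ are nonzero, and these are $\pm1$. Moreover their indices form a clique of $G$, and every nonzero term of $P_\eps(\vec x)$ has sign $\delta$. Thus $x_0x_i=\delta$ for each $i$ in the clique. It follows that $x_ix_j=1$, and hence $\eps_{ij}=\delta$, on each edge of the clique. Conversely, given such a clique, take $\delta e_0+\sum e_i$, with the sum over its vertices.
\end{proof}

Next choose positive even integers $\lambda_i$ and $\lambda_{ij}$, the \textbf{labels}, that satisfy no nontrivial integer linear relation whose coefficients have absolute values summing to at most $12$. Let $\Lambda$ be the largest label. The usual greedy construction of Sidon sets finds labels in polynomial time with $\Lambda=O(n^{22})$. Indeed, we need $r=\binom{n+2}2$ of them, and at each step the earlier choices exclude at most $12(2r+1)^{11}$ values. Put
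\[
K=4\tau^2\Lambda,\qquad M=10\tau^2(n+1)K,\qquad N=\big(\tau+\tfrac12\big)M,
\]
\[
a_i=M+\lambda_i,\qquad c_{ij}=Kw_{ij}+\lambda_{ij}.
\]

\begin{lemma}\label{lem:indep}
If an integer combination of the $a_i$ and $c_{ij}$ vanishes, and the absolute values of its coefficients sum to at most $12$, then all its coefficients are zero.
\end{lemma}

\begin{proof}
Since $K\mid M$, the same combination of the labels is divisible by $K$. Its absolute value is at most $12\Lambda<K$, so it vanishes.
\end{proof}

To each signing we attach the classically integral form
\[
F_\eps(\vec x)=\sum_ia_ix_i^2+\sum_{i<j}\eps_{ij}c_{ij}x_ix_j .
\]
For real $\vec x$, the labels contribute at most $\Lambda|\vec x|_1^2$ in absolute value, and $|P_\eps(\vec x)|\le|\vec x|_1^2\le(n+1)\sum x_i^2$. Hence
\[
F_\eps(\vec x)\ge\big(M-2K(n+1)\big)\sum x_i^2=M\Big(1-\frac1{5\tau^2}\Big)\sum x_i^2 .
\]
So $F_\eps$ is positive definite. For an integer vector $\vec x$ of depth $\nu$, the same estimates give
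\begin{align}
\big|F_\eps(\vec x)-\nu M-KP_\eps(\vec x)\big|&\le\Lambda\nu^2,\label{eq:approx}\\
F_\eps(\vec x)&>N\quad\text{if }\nu>\tau.\label{eq:deep}
\end{align}

\subsection{The Set \texorpdfstring{$S$}{S}}
Let $h_\nu=K\gamma(\nu)+\Lambda\nu^2$. By \eqref{eq:approx} and Lemma \ref{lem:clique}, the values of $F_\eps$ at depth $\nu\ge1$ lie within $h_\nu$ of $\nu M$. Since $\gamma(\nu)\le\nu^2-1$ and $\gamma(\mu+\nu)=\gamma(\mu)+\gamma(\nu)+\mu\nu+1$, we have
\begin{equation}\label{eq:h}
h_\nu<M/30\quad(1\le\nu\le\tau),\qquad\qquad h_\mu+h_\nu\le h_{\mu+\nu}-K\quad(\mu,\nu\ge1).
\end{equation}
Define sets of integers $V_1,\dots,V_\tau$ as follows.
\begin{itemize}
\item $V_1$ consists of the numbers $a_i$.
\item $V_2$ consists of the numbers $a_i+a_j\pm c_{ij}$ with $i<j$.
\item $V_3$ consists of the numbers $a_i+a_j+a_l+\eta_1c_{ij}+\eta_2c_{il}+\eta_3c_{jl}$ with $i<j<l$ and $\eta_1,\eta_2,\eta_3\in\{\pm1\}$, subject to one restriction. If $i=0$ and the edge $jl$ is colored in advance, then $\eta_1\eta_2\eta_3$ must be the sign of its color.
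\item For $4\le\nu\le\tau$, start with the integers in $[\nu M-h_\nu,\ \nu M+h_\nu]$. Remove the $K$ largest if $\nu=t+1$, and remove the $K$ smallest if $\nu=s+1$. What remains is $V_\nu$.
\end{itemize}
In each case $V_\nu$ lies within $h_\nu$ of $\nu M$. Finally, put
\[
V=\{0\}\cup V_1\cup\dots\cup V_\tau\cup\{m\in\Z:m>N\},\qquad S=\N-V .
\]
With the greedy labels, $\max S\le N=O(\tau^5n^{23})$, and $S$ can be listed in polynomial time.

\subsection{Constructing a Form from a Coloring}

\begin{proposition}\label{prop:complete}
If the coloring problem has a solution, then $S=E(Q)$ for a classically integral form $Q$.
\end{proposition}

\begin{proof}
Let $\eps$ be a normalized signing that induces the solution. We first show that all values of $F_\eps$ lie in $V$. The values at depths $1$ and $2$ make up exactly $V_1$ and $V_2$. A vector of depth $3$ has the shape $\pm e_i\pm e_j\pm e_l$ with $i<j<l$, and the signs of its three cross terms have product $\eps_{ij}\eps_{il}\eps_{jl}$. This product is $\eps_{jl}$ when $i=0$, so the value lies in $V_3$. There is no blue $K_t$ and no red $K_s$, so Lemma \ref{lem:clique} gives $P_\eps\le\gamma(t+1)-1$ at depth $t+1$ and $P_\eps\ge-\gamma(s+1)+1$ at depth $s+1$. By \eqref{eq:approx}, the values at each depth $4\le\nu\le\tau$ therefore lie in $V_\nu$. Larger depths are covered by \eqref{eq:deep}.

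The elements of $V$ that $F_\eps$ misses all belong to $J=V-(\{0\}\cup V_1\cup V_2)$. We claim that
\begin{equation}\label{eq:ideal}
J+V\subseteq J .
\end{equation}
It is enough to consider $f+f'$ with $f\in V_\mu$, $f'\in V_\nu$, $\mu\ge3$ and $\nu\ge1$. If $\mu+\nu>\tau$, then $f+f'>N$ by \eqref{eq:h}. Otherwise $4\le\mu+\nu\le\tau$, and by \eqref{eq:h} the sum lies within $h_{\mu+\nu}-K$ of $(\mu+\nu)M$. It then belongs to $V_{\mu+\nu}$. This proves the claim.

Now let
\[
Q_0=\sum_{f\in J,\ f\le2N+1}f\,y_f^2\;+\;(N+1)(z_1^2+z_2^2+z_3^2+z_4^2).
\]
The coefficients $N+1,\dots,2N+1$ all occur, so $Q_0$ represents every integer above $N$ by Lagrange's theorem. Hence it represents all of $J$. By \eqref{eq:ideal} it has no other nonzero values. Using \eqref{eq:ideal} once more, the set of values of $Q=F_\eps\oplus Q_0$ is exactly $V$.
\end{proof}

\subsection{Recovering a Coloring from a Form}
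We prove the converse without assuming definiteness, which will matter in the proof of Theorem \ref{thm:gap}.

\begin{proposition}\label{prop:sound}
Let $F$ be an integral form in $x_0,\dots,x_n$, not necessarily definite. Suppose that $F(e_i)=a_i$ for all $i$, and that $F(\vec x)\in V$ for all integer vectors with $|\vec x|_1\le\tau$. Then the coloring problem has a solution.
\end{proposition}

\begin{proof}
We first determine the cross terms of $F$ up to sign. Fix $i<j$ and let $m_\pm=F(e_i\pm e_j)\in V$. By \eqref{eq:par},
\begin{equation}\label{eq:pair}
m_++m_-=2a_i+2a_j<N .
\end{equation}
Suppose that $F(e_i+\delta e_j)=0$ for some $\delta=\pm1$. Then $F(2e_i+\delta e_j)=2a_i-a_j$. This element of $V$ lies within $2\Lambda$ of $M$, so it equals some $a_l$, contrary to Lemma \ref{lem:indep}.

Hence $m_+\in V_\mu$ and $m_-\in V_\nu$ for some $\mu,\nu\ge1$, and \eqref{eq:h} forces $\mu+\nu=4$. Substitute into \eqref{eq:pair} the expressions that define these elements. We obtain a relation among the $a$'s and $c$'s whose coefficients have absolute values summing to at most $11$, so all its terms must cancel. This is impossible if $\{\mu,\nu\}=\{1,3\}$, since three of the $c$'s then occur exactly once. So $\mu=\nu=2$. Cancellation of the $c$'s shows that $m_+$ and $m_-$ come from the same pair of indices, and cancellation of the $a$'s shows that this pair is $ij$. Thus $m_+=a_i+a_j\pm c_{ij}$.

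We conclude that $F=F_\eps$ for some signing $\eps$. Replacing $x_i$ by $\eps_{0i}x_i$ for $i\ge1$ preserves the hypotheses, so we may assume that $\eps$ is normalized. We show that the coloring induced by $\eps$ is a solution.

Let $jl$ be an edge colored in advance. The number
\[
F(e_0+e_j+e_l)=a_0+a_j+a_l+c_{0j}+c_{0l}+\eps_{jl}c_{jl}
\]
belongs to $V$ and lies within $h_3$ of $3M$, so it belongs to $V_3$. By Lemma \ref{lem:indep}, the expression displayed is the one that appears in the definition of $V_3$. Hence $\eps_{jl}$ is the sign of the prescribed color.

Suppose that there is a blue $K_t$, and let $\nu=t+1\le\tau$. Lemma \ref{lem:clique} gives a vector $\vec x$ of depth $\nu$ with $P_\eps(\vec x)=\gamma(\nu)$. Since $K>2\Lambda\nu^2$, it follows from \eqref{eq:approx} that
\[
\nu M+h_\nu-K<F(\vec x)\le\nu M+h_\nu .
\]
So $F(\vec x)$ is one of the integers removed in forming $V_\nu$, and $F(\vec x)\notin V$. This is a contradiction, as $|\vec x|_1\le\tau$. In the same way, a red $K_s$ would produce one of the $K$ smallest integers removed in forming $V_{s+1}$.
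\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $c$ from Proposition \ref{prop:large}, and let $Q$ represent all of $\cC(S)$. Then every exception of $Q$ in $[1,H]$ lies in $S$, so the proposition applies. Suppose that $Q$ has an exception outside $S$, and let $m$ be the least one. Then $m>H$, so $m=p^2m'$ for a prime $p\le H$. The smaller number $m'$ is also an exception, so $m'\in S$. But then $m\in\cC(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
(a) If $S=E(Q)$, choose a vector $v_m$ with $Q(v_m)=m$ for each $m\in\cC(S)$. Then $Q(\sum x_mv_m)$ is a semidefinite form of the required kind. Conversely, such a form induces a positive definite form on the quotient of its lattice by its radical. The induced form has the same values and the same type of integrality, and its set of exceptions is $S$ by Theorem \ref{thm:criterion}.

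(b) List an exceptional set with $k$ elements in increasing order. By Proposition \ref{prop:large}, each entry is at most $H$ or is $p^2$ times an earlier entry, with $p\le H$. This leaves at most $(k+1)H$ choices for each entry.

(c) Suppose that $S=E(Q)$ with $Q$ in at most $d$ variables. The sublattice generated by the vectors $v_m$ from (a) has the same exceptions, and its successive minima are at most $H^2\max S$. In a Minkowski-reduced basis its form has coefficients of size $O_d(H^2\max S)$. Since $k\le\max S$, there are polynomially many candidates. For each of them we test which elements of $S\cup\cC(S)$ are represented, by a search in the box given by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:box}
x_i^2\le(A_Q^{-1})_{ii}\,Q(\vec x).
\end{equation}
For fixed $d$ this box contains polynomially many integer points.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ramsey}]
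We first show that the problem lies in $\Sigma_2^p$ for binary input, and hence also for unary input. The set $\cC(S)$ has at most $(k+1)H$ elements and can be computed in polynomial time. The existential quantifier supplies the matrix of the form in Corollary \ref{cor:criterion}(a). Its entries are at most $\max\cC(S)$ in absolute value, so it has polynomial length. In polynomial time we check its diagonal, its integrality and its semidefiniteness. Using the Hermite normal form algorithm \cite{KB}, we also compute in polynomial time a matrix $A_Q$ for the positive definite form induced modulo the radical. By \eqref{eq:box}, every integer vector with $Q(\vec x)\in S$ has polynomial length. The universal quantifier ranges over the vectors of this length, and we check that $Q(\vec x)\notin S$.

Next, take a coloring problem and construct $S$ as in Section \ref{sec:encoding}. If the problem has a solution, then $S=E(Q)$ for a classically integral $Q$, by Proposition \ref{prop:complete}. Conversely, suppose that $S=E(Q)$ for an integral $Q$. Choose vectors $v_i$ with $Q(v_i)=a_i$. Then $F(\vec x)=Q(\sum x_iv_i)$ satisfies the hypotheses of Proposition \ref{prop:sound}, so the problem has a solution. Thus, under either convention, $S$ is exceptional if and only if the problem has a solution.

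Since $\max S$ is polynomially bounded, $S$ can be written in unary in polynomial time. Lemma \ref{lem:coloring} now completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:ramsey} is the case $G=K_n$ with no edge colored in advance.
\end{proof}

For the last theorem we replace each element of $V$ by an arithmetic progression. The parallelogram law then turns one forbidden value into many.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take a coloring problem, and keep the notation of Section \ref{sec:encoding}. Put
\[
Y=10\tau^2M,\qquad q=2\tau^2Y,\qquad C=4q^3(N+q),\qquad D=C^{\lceil1/\theta\rceil},\qquad U=1+q^3(D^2+D+1),
\]
and define
\[
V^*=\{Uy+qz:y\in V,\ z\in\Z,\ z\ge0\},\qquad S^*=\N-V^* .
\]
We have $U\equiv1\pmod q$, and $V$ contains $N+1,\dots,N+q$. Hence $\max S^*<U(N+q)\le CD^2$. For fixed $\theta$, the set $S^*$ can therefore be written in unary in polynomial time, and
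\[
(\max S^*)^{1/2-\theta}\le C^{1/2}D^{1-2\theta}\le D .
\]
If the problem has a solution, take $Q$ from Proposition \ref{prop:complete}. Then the form $UQ\oplus q(z_1^2+z_2^2+z_3^2+z_4^2)$ has set of values $V^*$, so $S^*$ is exceptional.

It remains to show that the problem has a solution whenever $S^*$ differs from some $E(Q)$ in at most $D$ elements. For each $i$, this $Q$ represents one of the numbers $Ua_i+qz$ with $0\le z\le D$. So there are vectors $v_i$ with
\[
Q(v_i)\equiv a_i\pmod q,\qquad Q(v_i)\le2MU .
\]
Likewise $Q$ represents at least $D^2+1$ of the numbers $qz$ with $1\le z\le D^2+D+1$. Let $W$ consist of one vector for each of the numbers represented. Then $Q(qw)<U$ for all $w\in W$.

Fix an integer vector $\vec x$ with $|\vec x|_1\le\tau$, and let $v=\sum x_iv_i$. The triangle inequality gives $Q(v)\le2\tau^2MU$. For $w\in W$, both numbers $Q(v\pm qw)$ are congruent to $Q(v)$ modulo $q$, and
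\[
Q(v+qw)+Q(v-qw)=2Q(v)+2q^2Q(w)<YU .
\]
This sum takes more than $D^2$ values as $w$ runs through $W$, so the numbers $Q(v\pm qw)$ take more than $D$ values. At most $D$ values of $Q$ lie in $S^*$. Hence one of these numbers has the shape $Uy+qz$ with $y\in V$ and $z\ge0$, and necessarily $y<Y$. We have found $y(\vec x)\in V$ with
\[
Q\Big(\sum x_iv_i\Big)\equiv y(\vec x)\pmod q,\qquad0\le y(\vec x)<Y .
\]

Now define
\[
F(\vec x)=\sum_ia_ix_i^2+\sum_{i<j}\big(y(e_i+e_j)-a_i-a_j\big)x_ix_j .
\]
Its coefficients are congruent modulo $q$ to those of $Q(\sum x_iv_i)$, and they are at most $Y$ in absolute value. For $|\vec x|_1\le\tau$, the integer $F(\vec x)-y(\vec x)$ is therefore divisible by $q$ and has absolute value less than $(\tau^2+1)Y\le q$. So $F(\vec x)=y(\vec x)\in V$, and Proposition \ref{prop:sound} gives a solution. The theorem follows from Lemma \ref{lem:coloring}.
\end{proof}

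\begin{remark}
The constant $c$ that our proof yields is far too large for use in extending the tables of \cite{BDMSST}. Our construction also depends on cross terms, and we have not determined the complexity of the corresponding problem for diagonal forms, the setting of \cite{Halmos}.
\end{remark}

\section{An Example}

We spell out the construction for the equality $R(3,3)=6$. Let $G=K_n$ with no edge colored in advance, and let $s=t=3$, so that $\tau=4$. For the sake of a closed formula, we use the labels
\[
2,\quad2\cdot13,\quad2\cdot13^2,\quad\dots,\quad\Lambda=2\cdot13^{\binom{n+2}2-1}
\]
in any order. They are admissible, because the first nonzero coefficient of a relation among them must be divisible by $13$. Then $K=64\Lambda$, $M=160(n+1)K$ and $\gamma(4)=9$. The resulting set $S_n$ consists of the positive integers up to $9M/2$ other than the numbers
\[
a_i,\qquad a_i+a_j\pm c_{ij},\qquad a_i+a_j+a_l\pm c_{ij}\pm c_{il}\pm c_{jl}
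\]
with distinct indices, and other than the integers within $8K+16\Lambda$ of $4M$.

\subsection{The Set \texorpdfstring{$S_5$}{S5} Is Exceptional}
Color the sides of a pentagon blue and its diagonals red. The numbers $\eps_{ij}w_{ij}$ then form the matrix
\[
\begin{bmatrix}
0&2&2&2&2&2\\
2&0&1&-1&-1&1\\
2&1&0&1&-1&-1\\
2&-1&1&0&1&-1\\
2&-1&-1&1&0&1\\
2&1&-1&-1&1&0
\end{bmatrix}.
\]
No triangle is monochromatic, so $|P_\eps|\le8$ at depth $4$. The senary form $F_\eps$ takes no value in $S_5$, and $E(F_\eps\oplus Q_0)=S_5$.

\subsection{The Set \texorpdfstring{$S_6$}{S6} Is Not Exceptional}
Suppose that $E(Q)=S_6$, and choose vectors $v_0,\dots,v_6$ with $Q(v_i)=a_i$. As in Proposition \ref{prop:sound}, we must have $b(v_i,v_j)=\pm c_{ij}$, and after changing signs we may assume that $b(v_0,v_i)>0$ for all $i$. Among $v_1,\dots,v_6$ there are three vectors $v_i,v_j,v_l$ whose mutual inner products have a common sign $\delta$. Then $Q(\delta v_0+v_i+v_j+v_l)$ lies within $16\Lambda$ of $4M+9\delta K$. It therefore belongs to $S_6$, which is a contradiction.

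This is the only obstruction. If we delete from $S_6$ the $2K$ integers $m$ with
\[
8K+16\Lambda<|m-4M|\le9K+16\Lambda,
\]
then the proof of Proposition \ref{prop:complete} applies to every normalized signing, and the remaining set is exceptional.

\end{document}
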